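\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, colonequals}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\lf{\lfloor}
\def\rf{\rfloor}
\def\divv{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\Proj{\operatorname{Proj}}
\def\Res{\operatorname{Res}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\frakp{\mathfrak{p}}

\begin{document}
\title{Homogeneous prime elements and the geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homogeneous prime elements of a two-dimensional normal graded ring, and prove that, outside explicit families, their degrees are at most $36p_g+30$, where $p_g$ is the geometric genus. The bound is attained for every $p_g$. We also classify the graded rational surface singularities that have a homogeneous prime element, and so answer a question of Singh, Takahashi, and Watanabe.
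\end{abstract}
\maketitle

\section{Introduction}

This paper asks when a two-dimensional normal graded ring has a homogeneous prime element, and how large the degree of that element can be. Singh, Takahashi, and Watanabe~\cite{STW} found a necessary condition for existence, and a different sufficient one. We replace these by a single criterion, and show that the degree is controlled by the geometric genus.

Throughout, $R$ is a normal $\NN$-graded ring of dimension two, finitely generated over an algebraically closed field $R_0=\FF$ of any characteristic. The degrees occurring in $R$ are assumed to have greatest common divisor $1$. Then
\[
R\ =\ R(X,D)\colonequals\oplus_{n\ge0}H^0(X,\calO_X(\lf nD\rf))T^n
\]
for a $\QQ$-divisor $D$ on the smooth curve $X\colonequals\Proj R$. Write $g$ for the genus of $X$, and $p_g$ for the geometric genus of $R$; see \S\ref{sec:divisors}. Let $q_P$ be the denominator of the coefficient of a point $P$ in~$D$. Let $r$ be the number of points with $q_P>1$, let $q_1,\dots,q_r$ be their denominators, and let~$N$ be the least positive integer for which $ND$ is integral.

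For a prime element $x\in R_d$, let $s$ be the greatest common divisor of the degrees occurring in $R/xR$. By \cite[Theorem~1.1]{STW}, $sdD$ is then linearly equivalent to a point, and $\gcd(s,d)=1$; in the other direction, that theorem produces a prime element of degree $d$ if $dD\sim P$ with $q_P=1$.

Given integers $a\ge b\ge c\ge0$ with $b\ge1$, set
\[
R(a,b,c)\colonequals R\Big(\PP^1,\ \frac aN(0)+\frac bN(1)+\frac{c-N}{N}(\infty)\Big),\qquad\text{where }N=a+b+c-1.
\]
The divisor has degree $1/N$, so the two uses of $N$ agree. With $\varphi$ denoting Euler's function, we prove:

\begin{theorem}
\label{theorem:main}
Let $R=R(X,D)$ be as above.
\begin{enumerate}[\ \rm(1)]
\item Up to scalars, the homogeneous prime elements of $R$ correspond bijectively to the points $P$ for which
\[
(P-ND)/q_P\ =\ \divv(\psi)
\]
for some rational function $\psi$. The prime element is $\psi T^d$, with $d=N/q_P$, and it has $s=q_P$. If $g\ge1$, there is at most one such point. If $g=0$, there is none unless $\deg D=1/N$, in which case $P$ is such a point if and only if $\gcd(q_P,q_Q)=1$ for all $Q\neq P$.

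\item The ring $R$ has both rational singularities and a homogeneous prime element if and only if $R\cong R(a,b,c)$, where $c\le1$, or $(a,b,c)=(m,m-1,2)$ with $m\ge3$, or $(a,b,c)$ is one of the eleven triples
\begin{gather*}
(5,3,2),\ (8,3,2),\ (9,5,2),\ (6,4,3),\ (7,5,3),\ (8,5,3),\\
(10,8,3),\ (9,6,4),\ (10,7,4),\ (12,8,5),\ (15,10,6).
\end{gather*}

\item Suppose that $p_g\ge1$ and $(g,r)\neq(1,1)$. If $R$ has a prime element of degree $d$, then
\[
sd\ \le\ 36p_g+30\qquad\text{and}\qquad\varphi(sd)\ \le\ 12p_g+8.
\]
The first inequality is an equality if and only if $R$ is isomorphic to the hypersurface $\FF[x,y,z]/(x^2+y^3+z^{6p_g+5})$, graded as in Example~\ref{example:brieskorn}.
\end{enumerate}
\end{theorem}

Part (1), proved in \S\ref{sec:primes}, is a short deduction from the work of Demazure and Watanabe on homogeneous divisors. The substance of the theorem is in (2) and (3), proved in \S\ref{sec:rational} and \S\ref{sec:degrees}. Part (2) yields a complete answer to \cite[Question~4.2]{STW}; see Corollary~\ref{corollary:semigroups}. Related results on lattice polytopes are discussed in Remark~\ref{remark:polytopes}. The following examples show that the theorem is sharp.

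\begin{example}
\label{example:brieskorn}
For $m\ge5$ coprime to $6$, let $B_m\colonequals\FF[x,y,z]/(x^2+y^3+z^m)$, with $x,y,z$ of degrees $3m,2m,6$. At most one of $2,3,m$ vanishes in $\FF$, so the singularity is isolated and $B_m$ is normal. The elements $x,y,z$ are prime, with $s=2,3,m$ respectively. By Theorem~\ref{theorem:main}\,(1), we have $g=0$ and $N=6m$, and three points have denominators $2,3,m$. Any other denominator divides $N$ and is coprime to these, so $r=3$. Each remaining point gives a prime element of degree $6m$.

The ring $B_m$ is Gorenstein with $a$-invariant $m-6$, so $p_g=\dim_\FF[B_m]_{\le m-6}=\lf m/6\rf$ by graded duality. Thus, if $m\equiv5\bmod6$, there are prime elements of degree $36p_g+30$. If $m$ is in addition a prime number, then $\varphi(6m)=12p_g+8$.
\end{example}

\begin{example}
The eleven sporadic rings in (2) have $N\le30$ and $\varphi(N)\le8$, so the inequalities in (3) hold for them too, with $p_g=0$. The extremal one is $R(15,10,6)\cong B_5$, the $E_8$ singularity. In the infinite families in (2), there are prime elements of degree $N$, and $N$ is unbounded.
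\end{example}

\begin{example}
The case $(g,r)=(1,1)$ has to be excluded from (3), and can be described completely. A homogeneous prime element forces $\deg D=1/N$, so $D=\frac1NP_1+E$ with $E$ integral of degree zero. There is a unique point $P\sim P_1+NE$. If $NE\not\sim0$, then $P\neq P_1$, and (1) gives a prime element of degree $N$. If $NE\sim0$, then $P=P_1$, and (1) gives a prime element precisely when $E\sim0$. By Riemann--Roch, $p_g$ is the number of integers $0\le n<N$ with $nE\sim0$. Choosing $E$ of order greater than $N$, we obtain a ring with $p_g=1$ and a prime element of any given degree $N\ge2$.
\end{example}

\section{Divisors and the geometric genus}
\label{sec:divisors}

The description of $R$ by a $\QQ$-divisor $D=\sum c_PP$ of positive degree is due to Dolgachev, Pinkham~\cite{Pinkham}, and Demazure~\cite{Demazure}. Adding a principal divisor to $D$ does not change the graded isomorphism class of $R$. Hence, if $X=\PP^1$ and $r\le3$, that class is determined by $\deg D$ and the fractional parts of the coefficients of $D$.

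For a nonzero rational function $\psi$ on $X$, set
\[
v_P(\psi T^n)\colonequals q_P(\ord_P\psi+nc_P).
\]
Let $\frakp_P$ be the ideal spanned by the homogeneous elements of $R$ on which $v_P$ is positive.

\begin{theorem}[{\cite{Demazure}, \cite[\S1]{Watanabe:Demazure}}]
\label{theorem:valuations}
The map $P\mapsto\frakp_P$ is a bijection from the closed points of $X$ to the homogeneous height one primes of $R$. On homogeneous elements, $v_P$ is the normalized valuation of $R_{\frakp_P}$.
\end{theorem}

Write $h^1(nD)$ for the dimension of $H^1(X,\calO_X(\lf nD\rf))$, which is the degree $n$ component of $H^2_{R_+}(R)$; see \cite[\S2]{Watanabe:Demazure}. The \emph{geometric genus} of $R$ is
\[
p_g\ =\ \sum_{n\ge0}h^1(nD).
\]
It vanishes if and only if $R$ has rational singularities \cite{Pinkham, Flenner, Watanabe:rational}. The term $n=0$ shows that $g\le p_g$. We use $\{\,\cdot\,\}$ for fractional parts, and set
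\[
f(n)\colonequals\deg\lf nD\rf,\qquad r(n)\colonequals\#\{i : q_i\nmid n\}.
\]

\begin{lemma}
\label{lemma:symmetry}
Suppose $\deg D=1/N$.
\begin{enumerate}[\ \rm(1)]
\item For $0\le n<N$, one has $f(n)\le0$ and $f(n)+f(N-n)=1-r(n)$.
\item One has $2p_g\ge\sum_{n=1}^{N-1}\max(0,\ 2g-3+r(n))$.
\item If $g=0$ and $r\le2$, then $p_g=0$. If $g=0$ and $r=3$, then $p_g$ is the number of integers $0<n<N$ with $f(n)=0$ and $r(n)=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $f(n)\le n/N<1$. The sum $\lf nc_P\rf+\lf(N-n)c_P\rf$ equals $Nc_P$ if $q_P$ divides~$n$, and $Nc_P-1$ otherwise. Now sum over $P$.

(2) Riemann--Roch gives $h^1(nD)\ge g-1-f(n)$, so
\[
h^1(nD)+h^1((N-n)D)\ \ge\ 2g-3+r(n)
\]
by (1). The left side is also nonnegative. Sum over $n$.

(3) Here $h^1(nD)=\max(0,-1-f(n))$, and $f(n)=n/N-\sum_P\{nc_P\}$. If $r\le2$, then $f(n)>-2$ for all $n\ge0$. If $r=3$, then $f(n)\ge-2$ for $n\ge0$, and $f(n)\ge-1$ for $n\ge N$. In that case $p_g$ counts the integers $0<n<N$ with $f(N-n)=-2$. By (1), this equation says that $f(n)=3-r(n)$, which holds precisely when both sides are zero.
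\end{proof}

\section{Principal prime ideals}
\label{sec:primes}

\begin{proof}[Proof of Theorem~\ref{theorem:main}\,{\rm(1)}]
Let $x=\psi T^d$ be nonzero. The ring $R$ is normal, and the minimal primes of a homogeneous element are homogeneous. So, by Theorem~\ref{theorem:valuations}, $x$ is a prime element of $R$ if and only if there is a point $P$ with $v_P(x)=1$ and $v_Q(x)=0$ for all $Q\neq P$, that is,
\[
\divv(\psi)+dD\ =\ P/q_P.
\]
In this case $xR=\frakp_P$, and $q_PdD$ is integral of degree $1$. Hence $N$ divides $q_Pd$. Since $\deg ND=N/(q_Pd)$ is an integer, we get $N=q_Pd$. This proves the bijection.

A homogeneous element of $R$ of degree $n$ can have $v_P=0$ only if $q_P$ divides $n$. For such $n$, one has
\[
[R/\frakp_P]_n\ \cong\ H^0(X,\calO_X(\lf nD\rf))\big/H^0(X,\calO_X(\lf nD\rf-P)),
\]
and this is nonzero when $n$ is large. Thus $s=q_P$.

Each point in question satisfies $P\sim ND$. This forces $\deg D=1/N$, and determines $P$ if $g\ge1$. Suppose that $g=0$ and $\deg D=1/N$. Then $(P-ND)/q_P$ has degree zero, so it is principal if and only if its coefficient at each $Q\neq P$ is an integer. With $L$ the least common multiple of the $q_Q$ for $Q\neq P$, this says that $L$ divides $N/q_P=L/\gcd(L,q_P)$, in other words, that $\gcd(L,q_P)=1$.
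\end{proof}

\begin{remark}
\label{remark:quotient}
A one-dimensional graded domain over $\FF$ is the semigroup ring of its set of degrees \cite[Proposition~2.2.11]{GW}. When $g=0$, the last display therefore gives
\[
R/\frakp_P\ \cong\ \FF[H(q_PD)],\qquad\text{where }H(D)\colonequals\{n\in\NN : \deg\lf nD\rf\ge0\}.
\]
The semigroups $H(D)$ are the representable semigroups of Baja, L\'aszl\'o, and N\'emethi, who identify them over $\CC$ as the value semigroups of generic orbits \cite{BLN}.
\end{remark}

\section{Rational singularities}
\label{sec:rational}

For the ring $R(a,b,c)$, one has
\[
f(n)\ =\ \lf na/N\rf+\lf nb/N\rf+\lf nc/N\rf-n.
\]
The classification rests on the next lemma. The obstruction with which its proof begins is of the kind that occurs in the work of Jankins and Neumann on Seifert manifolds \cite{JN}.

\begin{lemma}
\label{lemma:farey}
Let $a,b\ge c\ge2$ and $N=a+b+c-1$. If $f(n)\ge-1$ for all $n\ge0$, then, up to interchanging $a$ and $b$, the triple $(a,b,c)$ is listed in Theorem~\ref{theorem:main}\,{\rm(2)}.
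\end{lemma}

\begin{proof}
Let $M$ be the largest integer less than $N/c$. Since $N>2c$, we have $M\ge2$. The open interval $I\colonequals(b/N,\ 1-a/N)$ has length $(c-1)/N>0$. If it contained a fraction $k/n$ with $1\le n\le M$, then
\[
\lf na/N\rf\le n-k-1,\qquad\lf nb/N\rf\le k-1,\qquad\lf nc/N\rf=0,
\]
giving $f(n)\le-2$. Hence there are consecutive terms $u/v<u'/v'$ of the Farey sequence of order $M$ with
\[
\frac uv\ \le\ \frac bN\ <\ \frac{b+c-1}{N}\ \le\ \frac{u'}{v'}.
\]
Consecutive terms satisfy $u'v-uv'=1$ and $v+v'\ge M+1\ge N/c$. In particular $v$ and $v'$ are coprime, with sum at least $3$. Interchanging $a$ and $b$ reflects $I$ about $1/2$, so we may assume that $v<v'$. The integers
\[
i\colonequals bv-uN\qquad\text{and}\qquad j\colonequals u'N-(b+c-1)v'
\]
are nonnegative, and
\begin{equation}
\label{equation:farey}
(c-1)vv'+iv'+jv\ =\ N\ \le\ c(v+v').
\end{equation}

If $v=1$, then $u=0$ and $i=b$, so $(b-1)v'+j\le c\le b$. This forces $b=c=v'=2$ and $j=0$. Then $N=6$, and the triple is $(3,2,2)$.

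If $v\ge2$, then \eqref{equation:farey} gives $1/c+1/v+1/v'\ge1$. The solutions with $v<v'$ coprime form the first column of the table below. The second column is the bound $e\colonequals c(v+v')-(c-1)vv'$ on $iv'+jv$, and the third lists the pairs $(i,j)$ that it allows. Each pair determines $N$ by~\eqref{equation:farey}. The integer $0\le u<v$ is determined by $uv'\equiv-1\bmod v$, and then $b=(uN+i)/v$ and $a=N+1-b-c$.
\[
\begin{array}{l|c|l|l}
(c,v,v') & e & (i,j) & \text{triples, in decreasing order}\\ \hline
(2,2,\text{odd}) & 4 & (0,j),\ j\le2 & (m,m-1,2),\ m=v'+j\\
 & & (1,0)\text{ if }v'=3 & (5,3,2)\\
(2,3,4) & 2 & (0,0) & (8,3,2)\\
(2,3,5) & 1 & (0,0) & (9,5,2)\\
(3,2,3) & 3 & (0,0),\ (0,1),\ (1,0) & (6,4,3),\ (7,5,3),\ (8,5,3)\\
(3,2,5) & 1 & (0,0) & (10,8,3)\\
(4,2,3) & 2 & (0,0),\ (0,1) & (9,6,4),\ (10,7,4)\\
(5,2,3) & 1 & (0,0) & (12,8,5)\\
(6,2,3) & 0 & (0,0) & (15,10,6)
\end{array}
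\]
These are the triples in the theorem with $c\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}\,{\rm(2)}]
Suppose that $p_g=0$ and that $R$ has a homogeneous prime element. Then $g=0$, $\deg D=1/N$, and $f(n)\ge-1$ for all $n\ge0$. If $r\ge1$, then $N\ge2$, and Lemma~\ref{lemma:symmetry}\,(1) gives
\[
1-r\ =\ f(1)+f(N-1)\ \ge\ -2.
\]
So $r\le3$, and $f(1)=-1$ if $r=3$.

The fractional parts of the coefficients of $D$ add up to $1/N$ modulo $\ZZ$. If $r\le1$, it follows that $R\cong R(N,1,0)$. If $r=2$, they are $a/N$ and $b/N$ with $a+b=N+1$, so $R\cong R(a,b,0)$. If $r=3$, their sum is $1/N-f(1)=1+1/N$, so $R\cong R(a,b,c)$ with $c\ge1$. Lemma~\ref{lemma:farey} completes this direction.

Conversely, each $R(a,b,c)$ has a homogeneous prime element by part (1), and we must show that $p_g=0$ for the listed triples. Lemma~\ref{lemma:symmetry}\,(3) covers $c=0$. For $c\ge1$, it reduces the claim to checking that each element of
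\[
A\colonequals\{n : 0<n<N,\ f(n)=0\}
\]
is divisible by some $q_i$. Let $0<n<N$.

If $c=1$, then $a+b=N$, so $n\in A$ if and only if $n$ is divisible by the denominator of~$a/N$.

For $(m,m-1,2)$, two of the denominators are $2$ and $m$. If $n$ is even, then $f(n)=\lf n/m\rf-1$. If $n$ is odd, then $f(n)=-1$, except that $f(m)=0$. So $A$ consists of $m$ and the even integers strictly between $m$ and $2m$.

For the remaining triples, evaluating $f$ gives the following.
\[
\begin{array}{l|c|l|l}
(a,b,c) & N & q_1,q_2,q_3 & A\\ \hline
(5,3,2) & 9 & 9,3,9 & 6\\
(8,3,2) & 12 & 3,4,6 & 6,8,9\\
(9,5,2) & 15 & 5,3,15 & 9,10,12\\
(6,4,3) & 12 & 2,3,4 & 4,6,8,9,10\\
(7,5,3) & 14 & 2,14,14 & 6,10,12\\
(8,5,3) & 15 & 15,3,5 & 6,10,12\\
(10,8,3) & 20 & 2,5,20 & 8,10,14,15,16,18\\
(9,6,4) & 18 & 2,3,9 & 6,9,10,12,14,15,16\\
(10,7,4) & 20 & 2,20,5 & 6,10,12,15,16,18\\
(12,8,5) & 24 & 2,3,24 & 6,10,12,15,16,18,20,21,22\\
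(15,10,6) & 30 & 2,3,5 & 6,10,12,15,16,18,20,21,22,24,25,26,27,28
\end{array}
\]
The divisibility holds in every row.
\end{proof}

In \cite[Question~4.2]{STW} it is asked which numerical semigroup rings deform to graded rings with rational singularities. Proposition~4.3 of that paper gives a criterion for a given deformation to be rational, assuming that the deformation parameter belongs to a minimal reduction of $R_+$. The complete answer is:

\begin{corollary}
\label{corollary:semigroups}
Let $H$ be a numerical semigroup. There exist a ring $R$ with rational singularities and a homogeneous element $x$ with $R/xR\cong\FF[H]$ if and only if $H$ is one of the following:
\begin{enumerate}[\ \rm(1)]
\item $\{n\in\NN : (an\bmod N)\le n\}$, where $1\le a\le N$;
\item $q\NN\cup(N+\NN)$, where $q\ge2$ divides the positive integer $N$;
\item $\{0,m\}\cup\{n\in2\NN : n\ge m\}\cup(2m+\NN)$, where $m\ge3$;
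\item $\{0\}\cup A\cup(N+\NN)$, for one of the eleven rows of the preceding table.
\end{enumerate}
\end{corollary}

\begin{proof}
The ring $\FF[H]$ determines $H$: either it is regular and $H=\NN$, or $H$ is the value semigroup of its unique singular point. So, if $xR=\frakp_P$ is as in the statement, then $H=H(q_PD)$ by Remark~\ref{remark:quotient}. The divisor $q_PD$ has degree $1/d$, where $d=\deg x$, and $dq_PD$ is integral. Hence $R(X,q_PD)$ has a homogeneous prime element, and its geometric genus is again zero. The semigroups that occur are therefore among the $H(D)$ for the rings in Theorem~\ref{theorem:main}\,(2). Each of these does occur, by taking a point with $q_P=1$.

For these rings $f(n+N)=f(n)+1\ge0$ for $n\ge0$, so the sets $A$ computed above give (2)--(4). If $c=0$, let $\rho$ be the remainder of $an$ modulo $N$. Since $b=N+1-a$, we get $f(n)=\lf(n-\rho)/N\rf$. This does not use $a\ge b$, and gives (1).
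\end{proof}

The semigroups in (1) are the modular semigroups of Rosales, Garc\'ia-S\'anchez, and Urbano-Blanco \cite{RGU}.

\section{Degrees of prime elements}
\label{sec:degrees}

The main case of Theorem~\ref{theorem:main}\,(3) is $g=0$ and $r=3$, where Lemma~\ref{lemma:symmetry}\,(2) says nothing. We treat it with the inequality below. Its proof uses a complex surface, but the statement involves only integers, so it applies to rings of any characteristic.

The surface is a quotient of a Fermat surface, as in Shioda's work \cite{Shioda:Picard}. Minimal models of such hypersurfaces in tori are studied in general by Batyrev \cite{Batyrev}. Bounding $\varphi(N)$ by a second Betti number is familiar from Nikulin's work on K3 surfaces \cite{Nikulin}.

\begin{proposition}
\label{proposition:fermat}
Let $N\ge2$, and let $a_0,\dots,a_3$ be integers with sum divisible by $N$ and with $\gcd(a_0,N)=1$. Let $\nu$ be the number of integers $0<n<N$ such that no $na_i$ is divisible by $N$, and let $k$ be the number of these that satisfy $\sum_{i=0}^3\{na_i/N\}=1$. If $k\ge1$, then
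\[
\nu\ \le\ 12k+9.
\]
\end{proposition}

\begin{proof}
Let $F\subset\PP^3_\CC$ be the surface $z_0^N+\dots+z_3^N=0$. The quotient $G$ of $\mu_N^4$ by its diagonal acts on $F$. The characters of $G$ are the vectors $\beta\in(\ZZ/N)^4$ with sum zero. We use three known facts.
\begin{enumerate}[\ \rm(a)]
\item As a $G$-module, $H^2(F,\CC)$ modulo the hyperplane class is the sum of the characters $\beta$ with all $\beta_i\neq0$, each occurring once; see \cite[Theorem~I]{Shioda:Hodge}.
\item By adjunction, $H^0(F,K_F)$ has as a basis the forms
\[
\omega_\beta\colonequals\Res\frac{z_0^{\beta_0-1}\cdots z_3^{\beta_3-1}\,\Omega}{z_0^N+\dots+z_3^N},\qquad\beta_i\ge1,\quad\sum\beta_i=N,
\]
where $\Omega=\sum(-1)^iz_i\,dz_0\cdots\widehat{dz_i}\cdots dz_3$. The form $\omega_\beta$ has character $\beta$, and its zeros lie on the coordinate planes.
\item If $V$ is a dense Zariski open subset of a smooth projective surface $\overline V$, then the image of $H^2(\overline V,\CC)\to H^2(V,\CC)$ is the weight two part $W_2H^2(V,\CC)$; see \cite[3.2.17]{Deligne}.
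\end{enumerate}

Let $\Gamma\subseteq G$ be the kernel of the character $(a_0,\dots,a_3)$. The characters trivial on $\Gamma$ are the $N$ distinct multiples of this one. Hence the $\Gamma$-invariants have dimension $\nu$ in (a), and dimension $k$ in (b).

Let $U\subset F$ be the affine open set where no coordinate vanishes. The group $G$ acts freely on $U$, so $Z\colonequals U/\Gamma$ is a smooth affine surface and $U\to Z$ is \'etale. Let $Y$ be the minimal resolution of $F/\Gamma$; it contains $Z$ as an open subset. Quotient singularities are rational, so $H^i(Y,\calO_Y)=H^i(F,\calO_F)^\Gamma$. Using Serre duality on $F$, we get
\[
h^1(Y,\calO_Y)=0\qquad\text{and}\qquad h^0(Y,K_Y)=h^2(Y,\calO_Y)=k.
\]
The injective pullback map $H^0(Y,K_Y)\to H^0(F,K_F)^\Gamma$ is therefore bijective. Since $k\ge1$, some $\omega_\beta$ is the pullback of a regular $2$-form $\omega$ on $Y$. By (b), $\omega$ has no zeros on $Z$.

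Let $\pi\colon Y\to S$ be the contraction to a minimal model. The form $\omega$ is pulled back from~$S$, so it vanishes along every curve contracted by $\pi$. No such curve meets $Z$, and so $\pi$ embeds $Z$ as an open subset of $S$. As $S$ is minimal and has a nonzero $2$-form, $K_S$ is nef, and $K_S^2\ge0$. Since $b_1(S)=0$, Noether's formula reads
\[
12(1+k)\ =\ K_S^2+2+b_2(S).
\]
Thus $b_2(S)\le12k+10$.

It remains to show that $b_2(S)\ge\nu+1$. The kernel of $H^2(F,\CC)\to H^2(U,\CC)$ is spanned by the classes of the irreducible components of $F\smallsetminus U$. These are four smooth hyperplane sections. By (c), $W_2H^2(U,\CC)$ is thus the $G$-module in (a), and
\[
W_2H^2(Z,\CC)\ =\ \big(W_2H^2(U,\CC)\big)^\Gamma
\]
has dimension $\nu$. By (c) again, the map $H^2(S,\CC)\to H^2(Z,\CC)$ has rank $\nu$. Since $Z$ is affine, $S\smallsetminus Z$ contains a curve, whose class is a nonzero element of the kernel of this map.
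\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}\,{\rm(3)}]
By part (1), we have $sd=N$ and $\deg D=1/N$. We may assume that $N\ge2$, so that $r\ge1$. Note that at least $N/3$ residues modulo $N$ are coprime to any two given prime factors of $N$, and at least $\frac12\cdot\frac23\cdot\frac45\cdot\frac67N=8N/35$ are coprime to any four. The primes need not be distinct.

If $g\ge2$, then $h^1(nD)\ge g-1-f(n)\ge1$ for $0\le n<N$, so $N\le p_g$. If $g=1$, then $r\ge2$ by hypothesis. Choosing a prime factor of each of $q_1$ and $q_2$, we find that $r(n)\ge2$ for at least $N/3$ integers $0<n<N$, so $N\le6p_g$ by Lemma~\ref{lemma:symmetry}\,(2). If $g=0$ and $r\ge4$, the same argument with four primes gives $2p_g\ge8N/35$. In all these cases $N<9p_g$, and both inequalities of the theorem are strict.

By Lemma~\ref{lemma:symmetry}\,(3), the only remaining case is $g=0$ and $r=3$. Let $a_1/N$, $a_2/N$, $a_3/N$ be the nonzero fractional parts of the coefficients of $D$, and set $a_0\colonequals-1$. Then $N$ divides $a_0+\dots+a_3$, and
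\[
\sum_{i=0}^3\{na_i/N\}\ =\ 1-f(n)\qquad\text{for }0<n<N.
\]
In Proposition~\ref{proposition:fermat}, $\nu$ is now the number of integers $0<n<N$ divisible by no $q_i$, and $k=p_g$ by Lemma~\ref{lemma:symmetry}\,(3). Therefore
\[
\varphi(N)\ \le\ \nu\ \le\ 12p_g+9.
\]
As $\varphi(N)$ is even or equal to $1$, it follows that $\varphi(N)\le12p_g+8$.

If $\nu\ge N/3$, then $N\le36p_g+27$. This applies when two of the $q_i$ share a prime factor, since there are then two primes such that each $q_i$ is divisible by one of them. So assume that $q_1<q_2<q_3$ are pairwise coprime, in which case $\nu/N=\prod(1-1/q_i)$. This product is at least $\frac23\cdot\frac34\cdot\frac45>\frac13$ if $q_1\ge3$, and at least $\frac12\cdot\frac45\cdot\frac67>\frac13$ if $q_1=2$ and $q_2\ge5$. We are left with $(q_1,q_2,q_3)=(2,3,m)$, where
\[
N=6m\qquad\text{and}\qquad\nu=2(m-1)\le12p_g+9.
\]
Hence $m\le6p_g+5$, and $N\le36p_g+30$.

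If equality holds, then $g=0$, and the denominators are $2$, $3$, and $m=6p_g+5$. By the Chinese remainder theorem, the condition $\deg D=1/6m$ determines the three fractional parts. The ring $B_m$ of Example~\ref{example:brieskorn} has the same data, so $R\cong B_m$. That example also shows that equality does hold for these hypersurfaces.
\end{proof}

\begin{corollary}
Fix $k\ge1$. Among the rings $R$ with a homogeneous prime element, $p_g=k$, and $(g,r)\neq(1,1)$, there are only finitely many possibilities for $g$, $r$, $\deg D$, and the fractional parts of the coefficients of $D$.
\end{corollary}

\begin{proof}
We have $g\le k$, $N\le36k+30$, and $\deg D=1/N$. If $r\ge1$, the term $n=1$ in Lemma~\ref{lemma:symmetry}\,(2) gives $r\le2k+3$.
\end{proof}

\begin{remark}
\label{remark:polytopes}
Suppose $g=0$, $r=3$, and $\deg D=1/N$. With the $a_i$ as above, the points of $\ZZ^4+\ZZ(a_0,\dots,a_3)/N$ with coordinate sum $1$ form an affine lattice. In this lattice, the standard simplex is a tetrahedron of normalized volume $N$ with exactly $p_g$ interior lattice points.

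The Zaks--Perles--Wills conjecture bounds the normalized volume of a three-dimensional lattice polytope with $k\ge1$ interior lattice points by $36(k+1)$. The cases $k\le2$ are due to Kasprzyk and to Balletti and Kasprzyk, see \cite{BK}, and the rest is the subject of a recent preprint of Liu, Tang, Tao, and Zhang \cite{LTTZ}. For our tetrahedra, that bound reads $N\le36p_g+36$. The proof above does not use those results. It gives the optimal constant and the extremal rings, and the bound on $\varphi(N)$ is a further restriction: for $N$ prime, it says that $N\le12p_g+9$.

The rings with $r=3$ in Theorem~\ref{theorem:main}\,(2) correspond to tetrahedra with no interior lattice points. The maximal three-dimensional lattice polyhedra with this property have been classified, in part by computer; see \cite{AKW}. Lemma~\ref{lemma:farey} is independent of that classification.
\end{remark}

\end{document}
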